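\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\IQ{\mathbb Q}
\def\IZ{\mathbb Z}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fj{\mathfrak j}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fD{\mathfrak D}
\def\eps{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}

\title{Small generators of number fields: the sharp constant and smaller exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R04, 11G50; Secondary 11R44, 11H06}
\keywords{Weil height, small generators, Ruppert's conjecture, abelian number fields, Chinese remainder theorem}

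\begin{document}

\begin{abstract}
Let $\delta(K)$ be the smallest Weil height of a generator of a number field $K$ of degree $d$. We determine $\delta(K)^d|\Delta_K|^{-1/2}$ for every $K$, up to an error that tends to zero as $|\Delta_K|\to\infty$. This gives the best possible asymptotic constant in Ruppert's bound $\delta(K)\ll_d|\Delta_K|^{1/2d}$ in every degree. If $d\geq4$ and $K$ has no subfield of index two, we show that $\delta(K)^d=o(|\Delta_K|^{(d-1)/2d})$, improving results of Bhargava and Vemulapalli. Both proofs use the recent zero-free half-plane for Dedekind zeta functions. Without that input, we obtain a still smaller exponent for all abelian fields of odd degree.
\end{abstract}

\maketitle

\section{Introduction}
This article gives the asymptotically sharp form of Ruppert's bound for the smallest generator of a number field. It also improves the known bounds for the fields where Ruppert's exponent is not the right one.

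Let $K$ be a number field of degree $d>1$ and discriminant $\Delta_K$. The absolute multiplicative Weil height of $\alpha\in K$ is given by
\[
H(\alpha)^d=N(\cO_K+\alpha\cO_K)^{-1}\prod_{\sigma:K\to\IC}\max\{1,|\sigma\alpha|\},
\]
where $N$ is the absolute norm of a fractional ideal. We put
\[
\delta(K)=\min\{H(\alpha);\ K=\IQ(\alpha)\}.
\]
Ruppert \cite[Question 2]{Rupp} asked whether
\begin{equation}\label{eq:Ruppert}
\delta(K)^d\ll_d|\Delta_K|^{1/2},
\end{equation}
and proved this for $d=2$. Vaaler and Widmer \cite{VW} proved it for fields with a real embedding, and further cases are in \cite{AVW}. Widmer \cite[Theorem 1]{W} showed that, if $d$ is sufficiently large, then
\begin{equation}\label{eq:C}
\delta(K)\leq(C|\Delta_K|)^{\frac1{2d}}
\end{equation}
holds with $C=25$ for all but finitely many abelian fields of degree $d$. He also showed that the exponent cannot be lowered when $d$ is even.

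Recently Bhargava and Vemulapalli \cite{BV1} proved \eqref{eq:Ruppert} for all number fields. Independently, Frei, Sofos and Widmer \cite{FSW} deduced it from a zero-free half-plane for Dedekind zeta functions. Such a half-plane has been established by Cureton and Thorner \cite{CT}, following \cite{OAI}. What remains in even degree is therefore the constant, and in odd degree the exponent.

Our first result settles the constant. Put
\[
\kappa(K)=\max\left\{\frac{1}{2^{d/2}|\Delta_F|};\ F\subset K,\ [K:F]=2\right\},
\]
with $\kappa(K)=0$ if $K$ has no subfield of index two.

\begin{theorem}\label{Thm:1}
For each $d>1$ there is $c=c(d)>0$ such that every number field $K$ of degree $d$ satisfies
\[
\kappa(K)\leq\frac{\delta(K)^d}{|\Delta_K|^{1/2}}\leq\kappa(K)+O_d\left(|\Delta_K|^{-c/\log\log|\Delta_K|}\right).
\]
\end{theorem}

The lower bound is Silverman's inequality \cite{Silverman}, as used in \cite{W}. The new part is the upper bound. Let $\Delta(m)$ be the least value of $|\Delta_F|$ over all fields $F$ of degree $m$.

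\begin{corollary}\label{Cor}
Put $C_d=2^{-d}\Delta(d/2)^{-2}$ if $d$ is even, and $C_d=0$ if $d$ is odd. If $C>C_d$ then \eqref{eq:C} holds for all but finitely many number fields of degree $d$. If $0<C<C_d$ then it fails for infinitely many. The same is true within the class of abelian fields, if $\Delta(d/2)$ is taken over abelian fields only.
\end{corollary}

For example $C_2=2^{-2}$, $C_4=12^{-2}$ and $C_6=184^{-2}$, while for abelian sextic fields the constant is $392^{-2}$. For $d=2$ the corollary can also be obtained from Duke's equidistribution theorem, an approach that goes back to \cite{Rupp}.

We turn to the exponent. Suppose $K$ has no subfield of index two, and let $b$ be the largest degree of a proper subfield. Bhargava and Vemulapalli \cite[Theorems 3 and 4]{BV2} proved that
\begin{equation}\label{eq:BV}
\delta(K)^d\ll_d|\Delta_K|^{\frac{d-1}{2d-1+1/(2b-1)}},
\end{equation}
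using the zero-free half-plane unless $K$ is totally real. The exponent equals $(d-1)/2d$ if $b=1$ and is larger otherwise. For $d=3$ the bound \eqref{eq:BV} is attained, up to a constant, by examples of Dubickas \cite{Dubickas}. We remove the dependence on $b$, and show that the order $|\Delta_K|^{(d-1)/2d}$ is attained in no higher degree.

\begin{theorem}\label{Thm:2}
For each $d\geq4$ there is $c=c(d)>0$ such that every number field $K$ of degree $d$ without a subfield of index two satisfies
\[
\delta(K)^d\ll_d|\Delta_K|^{\frac{d-1}{2d}-\frac{c}{\log\log|\Delta_K|}}.
\]
\end{theorem}

For abelian fields of odd degree we gain a further power of the discriminant.

\begin{theorem}\label{Thm:3}
Let $K$ be abelian of odd degree $d>1$. Let $e$ be the exponent and $k$ the minimal number of generators of $\Gal(K/\IQ)$, and let $p$ be the least prime factor of $d$. Then
\[
\delta(K)^d\ll_d|\Delta_K|^{\frac{1-\theta}2},\qquad\text{where}\quad\theta=\frac{(p-1)^k}{(p^k-1)(e-1)}\geq\frac1{d-1}.
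\]
\end{theorem}

In this notation \eqref{eq:BV} gives at most $\theta=1/d$. For the group $(\IZ/3\IZ)^k$, Theorem \ref{Thm:3} gives $\theta>\frac12d^{-0.37}$. For $d=3$ it matches Silverman's lower bound $\delta(K)^d\gg_d|\Delta_K|^{1/(2d-2)}$. We do not determine the optimal exponent in any odd degree $d\geq5$, and for $b=1$ the gain of Theorem \ref{Thm:2} over \eqref{eq:BV} is less than a power of $|\Delta_K|$.

Theorems \ref{Thm:1} and \ref{Thm:2} rely on the recent preprints \cite{CT} and \cite{FSW}, through Theorem \ref{Thm:PNT} below. Theorem \ref{Thm:3} does not. Neither does the bound $\delta(K)^d\ll_d|\Delta_K|^{(d-1)/2d}$ for all totally real fields without a subfield of index two, which we prove at the end of Section \ref{sec:Thm2}.

Like \cite{VW} and \cite{W}, we look for a generator with a prescribed denominator. Instead of a single prime we use a product of many small split primes. There are then many ideals of exactly the same norm, and by the Chinese remainder theorem they give a dense set of points in a torus. This mechanism is due to Hooley \cite{Hooley}, who used it for roots of polynomial congruences; see also Kowalski and Soundararajan \cite{KS}. For Theorem \ref{Thm:1} it lets us move all conjugates of the generator close to the unit circle. For Theorem \ref{Thm:2} it produces a common divisor larger than the box principle would give. The idea of playing $\cO_K$ against the inverse different, and of improving both by a degree one prime, is taken from \cite{BV2}.

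Throughout we write $D=|\Delta_K|$ and $\|x\|=\max_\sigma|\sigma x|$, and $\fD$ denotes the different of $K$. Implied constants depend only on $d$. By Hermite's theorem we may, and do, assume that $D$ is sufficiently large in terms of $d$.

\section{Split primes and the Chinese remainder theorem}\label{sec:primes}
Cureton and Thorner \cite[Theorem 1.1]{CT} prove that no Dedekind zeta function vanishes in $\Re s>31/32$. Combined with \cite[Theorem 1.1]{FSW}, this gives the following form of the prime ideal theorem.

\begin{theorem}[\cite{CT}, \cite{FSW}]\label{Thm:PNT}
For every number field $E$ and all $x>2$, the number of prime ideals of $E$ of norm at most $x$ is
\[
\operatorname{Li}(x)+O\left(x^{31/32}(\log|\Delta_E|+[E:\IQ]\log x)\right),
\]
with an absolute implied constant.
\end{theorem}

We call a rational prime \emph{split} if it splits completely in $K$. The normal closure $E$ of $K$ has degree at most $d!$, and $\log|\Delta_E|\ll\log D$. So the number of split primes up to $x$ is $\operatorname{Li}(x)/[E:\IQ]+O(x^{31/32}\log Dx)$. It follows that
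\begin{equation}\label{eq:split}
\#\{p\text{ split};\ x<p\leq(1+t)x\}\gg\frac{tx}{\log x}\qquad\text{if }0<t\leq1,\ x\geq(t^{-1}\log D)^{40}.
\end{equation}

We fix the following notation for Sections \ref{sec:primes} to \ref{sec:Thm2}. Put
\[
\cL=\frac{\log D}{\log\log D},\qquad\eta=\frac1{3d^2},\qquad Y=(\log D)^{40}.
\]
By \eqref{eq:split} we can choose a set $\cP$ of $\lfloor\eta\cL/41\rfloor$ split primes in $(Y,2Y]$, and one more split prime $p_0\notin\cP$ in this interval. The product $P$ of the primes in $\cP$ satisfies $P\leq D^\eta$. Let
\[
\eps=\exp(-c_1\cL),
\]
where $c_1=c_1(d)>0$ is so small that
\begin{equation}\label{eq:eps}
\eps^{-2d}\leq2^{|\cP|/2}\qquad\text{and}\qquad\eps^{-2d}\exp(-4^{-d}|\cP|/2)\leq\eps^2.
\end{equation}
Note that $1/\eps$ is larger than any fixed power of $\log D$, and smaller than any fixed power of $D$. We write $\bar q$ for an inverse of $q$ modulo $P$.

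\begin{lemma}\label{lem:CRT}
Let $\Lambda$ be a full lattice in $\IR^r$, $1\leq r\leq d$, whose dual $\Lambda^*$ has at most $\eps^{-2d}$ vectors of length at most $1/\eps$. For each $p\in\cP$ let $S_p\subset p^{-1}\Lambda/\Lambda$ be a set of at most $2^d$ elements whose differences generate $p^{-1}\Lambda/\Lambda$. Let $D^{2\eta}\leq Q\leq D$. Then there is a split prime $q\in(Q,(1+\eps)Q]$ such that every point of $\IR^r/\Lambda$ lies within $O(\eps)$ of a point
\[
\bar q\sum_{p\in\cP}s_p\qquad(s_p\in S_p).
\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of non-zero $h\in\Lambda^*$ with $|h|\leq1/\eps$. For $h\in\Lambda^*$ and $u\in\IZ/P\IZ$ put
\[
\phi_p(h)=\frac1{|S_p|}\sum_{s\in S_p}\exp(2\pi i\langle h,s\rangle),\qquad\Phi(u)=\sum_{h\in\mathcal H}\prod_{p\in\cP}|\phi_p(uh)|.
\]
Suppose $h\notin p\Lambda^*$. Then $\langle h,s\rangle\in p^{-1}\IZ/\IZ$ is not constant on $S_p$. The mean of $|\phi_p(uh)|^2$ over $u$ modulo $p$ is the proportion of pairs $(s,s')\in S_p^2$ with $\langle h,s\rangle=\langle h,s'\rangle$, so it is at most $1-2\cdot4^{-d}$. Omitting $u=0$ does not increase this mean. By Cauchy--Schwarz, the mean of $|\phi_p(uh)|$ over the units $u$ modulo $p$ is at most $\exp(-4^{-d})$.

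If $h\in\mathcal H\cap n\Lambda^*$ then $\mathcal H$ contains $h/n,2h/n,\dots,h$, so $n\leq\eps^{-2d}$. By \eqref{eq:eps}, each $h\in\mathcal H$ therefore lies in $p\Lambda^*$ for at most half of the $p\in\cP$. The Chinese remainder theorem and \eqref{eq:eps} now show that the mean of $\Phi$ over $(\IZ/P\IZ)^\times$ is at most $\eps^2$. Hence $\Phi(u)>\eps$ for at most $\eps P$ units $u$.

Since $\eps Q\geq P$, only $O(\eps^2Q)$ integers $q\in(Q,(1+\eps)Q]$ prime to $P$ have $\Phi(\bar q)>\eps$. By \eqref{eq:split} this interval contains $\gg\eps Q/\log D$ split primes. So one of them has $\Phi(\bar q)\leq\eps$.

Fix a real Schwartz function $g\neq0$ on $\IR^r$ whose Fourier transform is supported in the ball of radius $1/2$. Put $f(x)=(R^2-|x|^2)g(x)^2$, with $R$ fixed so large that $\hat f(0)>0$. Then $\hat f$ is supported in the unit ball, and $f(x)\leq0$ for $|x|\geq R$. Let $x\in\IR^r$. By Poisson summation, the mean over all $(s_p)$ of
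\[
\sum_{\lambda\in\Lambda}f\Big(\eps^{-1}\Big(\lambda+\bar q\sum_ps_p-x\Big)\Big)
\]
equals $\eps^r(\det\Lambda)^{-1}\big(\hat f(0)+O(\Phi(\bar q))\big)$, which is positive. So some term is positive, and the corresponding point is within $R\eps$ of $x$.
\end{proof}

\section{Generators from ideal lattices}
Let $b$ be the largest degree of a proper subfield of $K$. The first lemma is standard (cf.\ \cite[Section 2]{BV2}).

\begin{lemma}\label{lem:ratio}
Let $x_0\neq0,x_1,\dots,x_n$, with $n\ll1$, lie in a fractional ideal $\fa$ of $K$. Then $E=\IQ(x_1/x_0,\dots,x_n/x_0)$ is generated by $x/x_0$ for some $x=\sum a_ix_i$ with integers $a_i\ll1$. If $E=K$, and in particular if $b+1$ of the $x_i$ are linearly independent over $\IQ$, then
\[
\delta(K)^d\ll N(\fa)^{-1}\prod_\sigma\max_i|\sigma x_i|.
\]
\end{lemma}
\begin{proof}
The product of $\sigma(x/x_0)-\tau(x/x_0)$ over all pairs of distinct embeddings of $E$ is a non-zero polynomial in the $a_i$ of degree less than $d^2$. So it does not vanish at some integer point with $0\leq a_i\leq d^2$. Moreover $H(x/x_0)^d=N(x\cO_K+x_0\cO_K)^{-1}\prod_\sigma\max\{|\sigma x|,|\sigma x_0|\}$, which gives the bound.
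\end{proof}

Let $1=\lambda_1\leq\dots\leq\lambda_d$ be the successive minima of $\cO_K$ with respect to $\|\cdot\|$. We use three facts from the geometry of numbers \cite[Chapters V and VIII]{Cassels}. First, $\lambda_1\cdots\lambda_d\asymp D^{1/2}$. Second, $\cO_K$ has a $\IZ$-basis $\omega_1=1,\omega_2,\dots,\omega_d$ with $\|\omega_i\|\ll\lambda_i$. Third, its trace dual $\fD^{-1}$ contains linearly independent $y_1,\dots,y_d$ with $\|y_i\|\ll1/\lambda_i$.

By Lemma \ref{lem:ratio} the field $E_j=\IQ(\omega_1,\dots,\omega_j)$ has an integral generator $x$ with $\|x\|\ll\lambda_j$. Taking the discriminant of $x$ gives
\begin{equation}\label{eq:Ej}
|\Delta_{E_j}|\ll\lambda_j^{d(d-1)}.
\end{equation}

In \cite{BV2} two short vectors of $\fD^{-1}$ are balanced against each other. The next lemma balances all of $y_j,\dots,y_d$ at once, which is what removes $b$ from the exponent.

\begin{lemma}\label{lem:dual}
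If $1\leq j\leq d-b$ then
\[
\delta(K)^d\ll D^{1/2}\lambda_j^{-1}(\log D)^{40d}.
\]
If $K$ is totally real, the logarithmic factor can be omitted and Theorem \ref{Thm:PNT} is not needed.
\end{lemma}
\begin{proof}
Put $n=d-j+1\geq b+1$ and $U=\prod_{i\geq j}\lambda_i/\lambda_j$, so that $1\leq U\ll D^{1/2}$. As $\lambda_1=1$, we have
\begin{equation}\label{eq:U}
\frac{D}{U\lambda_j^d}\asymp D^{1/2}\prod_{i<j}\frac{\lambda_i}{\lambda_j}\leq\frac{D^{1/2}}{\lambda_j}.
\end{equation}
Let $B\subset\IR^n$ be the box $|u_i|\leq\lambda_i/\lambda_j$ $(j\leq i\leq d)$, and write $y(u)=\sum_{i\geq j}u_iy_i$. The box has volume $2^nU$ and contains $O(U)$ integer points. For each non-zero one we have $\|y(u)\|\ll1/\lambda_j$. So the integral ideal $y(u)\fD$ has norm $O(D)$, and has $O(\log D)$ prime factors.

By \eqref{eq:split} there are $\gg UY/\log D$ split primes in $(UY,2UY]$. Hence some prime ideal $\fp$ with norm in this interval divides none of these ideals $y(u)\fD$. The lattice $\{u\in\IZ^n;\ y(u)\in\fp\fD^{-1}\}$ has determinant at most $2UY$, and its first minimum with respect to $B$ exceeds $1$. By Minkowski's second theorem its last minimum is at most $2Y$. So $\fp\fD^{-1}$ contains $n$ independent elements $x$ with $\|x\|\ll Y/\lambda_j$. Lemma \ref{lem:ratio} and \eqref{eq:U} give the first claim.

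Now let $K\subset\IR^d$ be totally real. For $1\leq i\leq n$ put $v_i=y_{d+1-i}$ and $\mu_i=1/\lambda_{d+1-i}$, so that $\|v_i\|\ll\mu_i$ and $\mu_1\leq\dots\leq\mu_n$. We define non-zero $v_i^*\in\IR^d$ and distinct coordinates $\sigma_i$ inductively. From $v_i$ subtract real multiples of $v_1^*,\dots,v_{i-1}^*$ in turn, so as to make the coordinates $\sigma_1,\dots,\sigma_{i-1}$ vanish. Call the result $v_i^*$, and let $\sigma_i$ be a coordinate where it has largest modulus. Each subtraction at most doubles the norm, so $\|v_i^*\|\ll\mu_i$.

Subtracting from $v_i$ a suitable integer combination of $v_1,\dots,v_{i-1}$ gives independent elements
\[
x_i=v_i^*+\sum_{l<i}t_{il}v_l^*\in\fD^{-1},\qquad|t_{il}|\leq1/2.
\]
They satisfy $\max_i|\sigma_lx_i|\ll\mu_l$ for $1\leq l\leq n$, and $\|x_i\|\ll\mu_n$. Lemma \ref{lem:ratio} yields $\delta(K)^d\ll D\mu_1\cdots\mu_n\mu_n^{d-n}=D/(U\lambda_j^d)$, and we conclude by \eqref{eq:U}.
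\end{proof}

\section{Products of split primes in a given Arakelov class}
In this section $d=2m$, and $F\subset K$ is a subfield of degree $m$ with $|\Delta_F|\leq1/\eps$. Let $W$ be the space of real vectors $(w_\sigma)$, indexed by the embeddings of $F$, with $w_{\bar\sigma}=w_\sigma$ and $\sum w_\sigma=0$. Put $r=\dim W\leq m-1$, and for $a\in F^\times$ put
\[
l(a)=\Big(\log|\sigma a|-\frac1m\log|N_{F/\IQ}(a)|\Big)_\sigma\in W.
\]
Let $y=\eps^{-d^2}$, and let $\cQ$ be the set of prime ideals of $F$ that split in $K$ and have norm in $(y,2y]$.

\begin{lemma}\label{lem:Arakelov}
For every fractional ideal $\fb$ of $F$ and every $w\in W$ there is $a\in F^\times$ such that $|l(a)-w|\ll\eps$ and $a\fb$ is a product of $O(1)$ primes from $\cQ$, not necessarily distinct.
\end{lemma}
\begin{proof}
Let $G$ be the group of pairs $(\fb,w)$ modulo the pairs $(a\cO_F,-l(a))$, written additively. This is the Arakelov class group of $F$. Write $[\fn]$ for the class of $(\fn,0)$. Then $[\fn]=(\fb,w)$ in $G$ if and only if $\fn=a\fb$ for some $a$ with $l(a)=w$.

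The group $G$ is an extension of the class group of $F$ by the torus $W/l(\cO_F^\times)$. Give it the measure induced by Lebesgue measure on $W$, and let $\rho$ be the residue of $\zeta_F$ at $1$. The class number formula and the bound $\rho\ll(\log2|\Delta_F|)^{m-1}$ give
\[
\vol G\asymp\rho|\Delta_F|^{1/2}\ll1/\eps.
\]
Let $B\subset G$ be the image of the open ball of radius $\eps$ in $W$. By Northcott's theorem the non-zero vectors of $l(\cO_F^\times)$ have length $\gg1$, so $\vol B\asymp\eps^r$. Let $\cQ_0\subset\cQ$ be the set of primes of $F$ above the split rational primes in $(y,2y]$. By \eqref{eq:split} we have $|\cQ_0|\gg y/\log y$.

\smallskip
\emph{Step 1.} We show that for every $(\fb,w)\in G$
\begin{equation}\label{eq:BT}
\#\{\fq\in\cQ_0;\ [\fq]\in(\fb,w)+B\}\ll\frac{\vol B}{\vol G}\,\frac y{\log y}.
\end{equation}
Let $\mathcal A$ be the set of $a\in\fb^{-1}$ with $y<N(a\fb)\leq2y$ and $|l(a)-w|<\eps$. The left side of \eqref{eq:BT} is at most the number of $a\in\mathcal A$ for which $N(a\fb)$ is prime.

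The map $a\mapsto(N(\fb)^{1/m}\exp(-w_\sigma)\,\sigma a)_\sigma$ takes $\fb^{-1}$ to a lattice in $F\otimes\IR$ of determinant $\asymp|\Delta_F|^{1/2}$. Its first minimum is $\gg1$, since the coordinates of a non-zero vector have product of modulus $N(a\fb)\geq1$. The set $\mathcal A$ corresponds to the lattice points in a region of volume $\asymp\eps^ry$. In polar coordinates one sees that the boundary of this region is covered by $O(1)$ images of $[0,1]^{m-1}$ under maps with Lipschitz constant $O(y^{1/m})$.

We apply the Lipschitz principle \cite[Lemma 2]{MV} to each residue class modulo $n\fb^{-1}$. For squarefree $n$ this gives
\[
\#\{a\in\mathcal A;\ n\mid N(a\fb)\}=g(n)X+O(n^my^{1-1/m}),\qquad X\asymp\eps^ry|\Delta_F|^{-1/2}.
\]
Here $g$ is multiplicative, and $1-g(\ell)=\prod_{\fl\mid\ell}(1-1/N\fl)\geq(1-1/\ell)^m$ for primes $\ell$. So this is a sieve problem of dimension at most $m$. Let $z=y^{c_2}$ with $c_2=c_2(d)>0$ small. The upper bound sieve \cite[Fundamental Lemma 6.3]{IK} bounds the number of $a\in\mathcal A$ with $N(a\fb)$ prime by
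\begin{equation}\label{eq:sieve}
O\Big(X\prod_{\ell<z}(1-g(\ell))+y^{1-1/(2m)}\Big).
\end{equation}
Now $\rho=\prod_\ell(1-1/\ell)(1-g(\ell))^{-1}$. Since $z\geq Y$, Theorem \ref{Thm:PNT} for $F$ and for $\IQ$, with partial summation, shows that the factors with $\ell\geq z$ have product $\asymp1$. Hence $\prod_{\ell<z}(1-g(\ell))\asymp1/(\rho\log y)$, and the first term in \eqref{eq:sieve} is of the size claimed in \eqref{eq:BT}. The second term equals $\eps^{2m}y$, which is smaller because $\vol B/\vol G\gg\eps^m$.

\smallskip
\emph{Step 2.} Let $A$ be the union of the sets $\pm[\fq]+B$ with $\fq\in\cQ_0$. It is open and symmetric. By \eqref{eq:BT} we have $\vol A\geq\vol G/M$ for some integer $M\ll1$. So $A$ generates an open subgroup $G_0$ of index at most $M$.

Every element of $G_0$ is a sum of fewer than $3M$ elements of $A$. Otherwise there would be elements of word length exactly $0,3,\dots,3M$ with respect to $A$. The $M+1$ translates of $A$ by these elements would be disjoint, which is impossible.

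\smallskip
\emph{Step 3.} We show that the classes $[\fq]$, $\fq\in\cQ$, generate $G/G_0$. As $G_0$ is open, $G/G_0$ is a quotient of the class group. If the claim failed, all primes of $\cQ$ would split completely in some unramified abelian extension $F'\neq F$ of $F$ of degree at most $M$. The extension $K/F$ is ramified because $D>\Delta_F^2$, so $[KF':K]\geq2$.

Every unramified degree one prime of $K$ with norm in $(y,2y]$ lies above a prime of $\cQ$, and so splits completely in $KF'$. By Theorem \ref{Thm:PNT} for $K$, the field $KF'$ then has at least $(2+o(1))y/\log y$ primes with norm in $(y,2y]$. Since $\log|\Delta_{KF'}|\ll\log D$, this contradicts Theorem \ref{Thm:PNT} for $KF'$.

\smallskip
It follows that $(\fb,w)$ is a sum of fewer than $M$ classes $[\fq]$ with $\fq\in\cQ$ and fewer than $3M$ elements of $A$. If $\fq\in\cQ_0$ lies above $p$, then $[p\cO_F]=0$, so $-[\fq]$ is the sum of the classes of the other $m-1$ primes above $p$. These also lie in $\cQ_0$. Hence $(\fb,w+w')=[\fn]$, where $|w'|\ll\eps$ and $\fn$ is a product of $O(1)$ primes from $\cQ$. This is the assertion.
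\end{proof}

\section{Proof of Theorem \ref{Thm:1}}
The main case is the following.

\begin{proposition}\label{Prop:1}
Suppose that $d=2m$, $[K:F]=2$ and $|\Delta_F|\leq1/\eps$. Then
\[
\delta(K)^d\leq(1+O(\eps))\frac{D^{1/2}}{2^m|\Delta_F|}.
\]
\end{proposition}
\begin{proof}
Let $\tau$ be the non-trivial automorphism of $K/F$, and put $T=D^{1/2}/|\Delta_F|$. We construct a generator $\alpha=t+\gamma/2$, where $t\in F$ is very small, $\tau\gamma=-\gamma$, and all conjugates of $\gamma$ have modulus close to $2$.

\smallskip
\emph{The element $\gamma$.} Choose $\xi\in K^\times$ with $\tau\xi=-\xi$. Then $|\sigma\xi|$ depends only on the restriction of $\sigma$ to $F$. The $\cO_F$-module $J=\{\beta-\tau\beta;\ \beta\in\cO_K\}$ equals $\xi\fj$ for a fractional ideal $\fj$ of $F$. Locally $\cO_K=\cO_F[\beta]$ for some $\beta$, so $J\cO_K$ is the different of $K/F$, whose norm is $T^2$. Thus
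\[
N(\fj)\prod_{\sigma:F\to\IC}|\sigma\xi|=T.
\]
Let $\fq_0$ be a prime of $F$ above $p_0$. Apply Lemma \ref{lem:Arakelov} to $\fb=\fj\fq_0^{-1}$ and to the orthogonal projection $w$ of $(\log|\sigma\xi|)_\sigma$ on $W$. We get $a\in F^\times$ such that $\fn_0=a\fj$ is the product of $\fq_0$ and $O(1)$ primes from $\cQ$. In particular $N(\fn_0)\leq\eps^{-O(1)}$. As $y>(2Y)^m$, no prime of $\cQ$ divides $p_0P$.

Put $\gamma_0=\xi/a$, and define $Q>0$ by $(2PQ)^mN(\fn_0)=T$. The $m$ numbers $|\sigma\gamma_0|$ agree up to a factor $1+O(\eps)$, and their product is $T/N(\fn_0)$. So each is $(1+O(\eps))2PQ$. Also $PQ=D^{1/d+o(1)}$, so $D^{2\eta}\leq Q\leq D$.

For a split prime $q\in(Q,(1+\eps)Q]$, to be chosen below, put $\gamma=\gamma_0/(qP)$ and $\fn=qP\fn_0$. Every prime factor of $\fn$ splits in $K$, and
\begin{equation}\label{eq:gamma}
\gamma\fn=J,\qquad|\sigma\gamma|=2+O(\eps)\ \text{ for all }\sigma,\qquad N(\fn)=(1+O(\eps))2^{-m}T.
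\end{equation}

\smallskip
\emph{The element $t$.} For each prime $\fq$ of $F$ we define $t_\fq$ in the completion $F_\fq$, whose ring of integers we denote by $\cO_\fq$.

If $\fq\nmid\fn$, then $\gamma=\beta-\tau\beta$ for some $\beta\in\cO_K\otimes_{\cO_F}\cO_\fq$. We put $t_\fq=(\beta+\tau\beta)/2$, so that $t_\fq+\gamma/2=\beta$ is integral.

If $\fq\mid\fn$, then in $K\otimes_FF_\fq=F_\fq\times F_\fq$ we have $\gamma=(\gamma_\fq,-\gamma_\fq)$, and $\gamma_\fq\cO_\fq=\fn^{-1}\cO_\fq$ by \eqref{eq:gamma}. We put $t_\fq=\pm\gamma_\fq/2$, with either sign. Then $t_\fq+\gamma/2$ is $(\gamma_\fq,0)$ or $(0,-\gamma_\fq)$.

For each choice of signs the $t_\fq$ define a class in $F/\cO_F=\bigoplus_\fq F_\fq/\cO_\fq$. Let $t\in F$ be any element of this class, and put $\alpha=t+\gamma/2$. Then $\alpha$ has a pole at exactly one prime of $K$ above each $\fq\mid\fn$, of order $\operatorname{ord}_\fq\fn$, and no other poles. Hence
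\begin{equation}\label{eq:height}
H(\alpha)^d=N(\fn)\prod_{\sigma:K\to\IC}\max\{1,|\sigma\alpha|\}.
\end{equation}
Moreover $\alpha$ has exactly one pole above $p_0$. As $p_0$ splits completely in $K$, the number of such poles is a multiple of $[K:\IQ(\alpha)]$. So $K=\IQ(\alpha)$.

\smallskip
\emph{The choice of $q$ and of the signs.} For $\fq\mid P$ write $\gamma_0=(\gamma_{0,\fq},-\gamma_{0,\fq})$; here $\gamma_{0,\fq}$ is a unit. For $p\in\cP$ let
\[
S_p=\left\{\left(\pm\frac{\gamma_{0,\fq}}{2P}\right)_{\fq\mid p}\right\}\subset\bigoplus_{\fq\mid p}p^{-1}\cO_\fq/\cO_\fq=p^{-1}\cO_F/\cO_F,
\]
where the $m$ signs are independent. This set does not depend on $q$. Its differences generate $p^{-1}\cO_F/\cO_F$, because each summand has odd prime order $p$. Fix the signs at the primes $\fq\mid q\fn_0$. As the other signs vary, the class of $t$ runs through the points $t_0+\bar q\sum_ps_p$ with $s_p\in S_p$, where $t_0$ does not depend on the $s_p$.

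The dual of the lattice $\cO_F\subset F\otimes\IR$ has determinant $\asymp|\Delta_F|^{-1/2}$, and its successive minima are $O(1)$. So it has $O(\eps^{-m}|\Delta_F|^{1/2})$ vectors of length at most $1/\eps$, and Lemma \ref{lem:CRT} applies. It provides $q$, signs, and a representative $t$ with $\|t\|\ll\eps$. Then $|\sigma\alpha|=1+O(\eps)$ for all $\sigma$, and the proposition follows from \eqref{eq:gamma} and \eqref{eq:height}.
\end{proof}

We can now prove Theorem \ref{Thm:1}. If $K=F(\alpha)$ is quadratic over $F$, then Silverman's inequality \cite[Theorem 2]{Silverman} says that $H(\alpha)^{2d}$ is at least $2^{-d}$ times the norm of the discriminant of $K/F$. This norm is $D/\Delta_F^2$, which gives the lower bound.

If $K$ has a subfield $F$ of index two with $|\Delta_F|\leq1/\eps$, then Proposition \ref{Prop:1} gives $\delta(K)^dD^{-1/2}\leq\kappa(K)+O(\eps)$. Otherwise take $j=\lceil d/2\rceil\leq d-b$. The field $E_j$ has degree at least $d/2$, so it is $K$ or has index two in $K$. In both cases $|\Delta_{E_j}|>1/\eps$. By \eqref{eq:Ej} and Lemma \ref{lem:dual},
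\[
\delta(K)^dD^{-1/2}\ll\eps^{1/(d(d-1))}(\log D)^{40d}\ll\eps^{1/d^2}.
\]
This proves Theorem \ref{Thm:1} with $c=c_1/d^2$.

The first claim of Corollary \ref{Cor} follows, since $\kappa(K)^2\leq C_d$. For the second, let $F$ have degree $d/2$ and $|\Delta_F|=\Delta(d/2)$, and take $K=F(\sqrt\ell)$ with a prime $\ell>|\Delta_F|$. Any other subfield $F'$ of index two satisfies $FF'=K$, so it is ramified at $\ell$ and $|\Delta_{F'}|\geq\ell$. Hence $\kappa(K)^2=C_d$ for these infinitely many fields. The same arguments apply to abelian fields, because their subfields are abelian, and $F(\sqrt\ell)$ is abelian if $F$ is.

\section{Proof of Theorem \ref{Thm:2}}\label{sec:Thm2}
Since $d\geq4$ and $b\leq d/3$ we have $b+2\leq d-b$. Put $j=b+2$ and $X=\lambda_j$. Then $E_j=K$, so $D^{1/(d(d-1))}\ll X\ll D^{1/2}$ by \eqref{eq:Ej}. We claim that
\begin{equation}\label{eq:primal}
\delta(K)^d\ll\eps X^{d-1}.
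\end{equation}

Let $\Lambda=\IZ^{j-1}$. For a degree one prime $\fp$ of $K$, choose $r(\fp)\in\Lambda$ congruent to $(\omega_2,\dots,\omega_j)$ modulo $\fp$. For $p\in\cP$ let $u_p$ be an inverse of $P/p$ modulo $p$, and put
\[
S_p=\{u_pr(\fp)/p;\ \fp\mid p\}\subset p^{-1}\Lambda/\Lambda.
\]
The differences of $S_p$ generate $p^{-1}\Lambda/\Lambda$. Otherwise there would be integers $h_1,\dots,h_j$, not all divisible by $p$, such that $h_1+h_2\omega_2+\dots+h_j\omega_j$ lies in every $\fp\mid p$, and hence in $p\cO_K$. This is impossible, as $1,\omega_2,\dots,\omega_j$ are part of a $\IZ$-basis of $\cO_K$.

Put $Q=X/(\eps P)$, so that $D^{2\eta}\leq Q\leq D$. Let $q$ be the prime given by Lemma \ref{lem:CRT}, and fix a prime $\fq$ of $K$ above it. For each choice of primes $\fp_p\mid p$ $(p\in\cP)$, the ideal $\fa=\fq\prod_p\fp_p$ has norm $n=qP\asymp X/\eps$, and $\cO_K/\fa=\IZ/n\IZ$. By the Chinese remainder theorem, a vector $r=(r_2,\dots,r_j)\in\Lambda$ is congruent to $(\omega_2,\dots,\omega_j)$ modulo $\fa$ if and only if
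\[
\frac rn\equiv t_0+\bar q\sum_{p\in\cP}\frac{u_pr(\fp_p)}p\pmod\Lambda,
\]
where $t_0\in q^{-1}\Lambda$ does not depend on the $\fp_p$. So by Lemma \ref{lem:CRT} we can choose the $\fp_p$ and such an $r$ with $|r|\ll\eps n\ll X$.

The $b+1$ elements $\omega_i-r_i$ $(2\leq i\leq j)$ lie in $\fa$, are linearly independent, and satisfy $\|\omega_i-r_i\|\ll X$. Lemma \ref{lem:ratio} gives $\delta(K)^d\ll X^d/n$, which is \eqref{eq:primal}.

Multiplying \eqref{eq:primal} by the $(d-1)$-th power of the bound in Lemma \ref{lem:dual}, we get
\[
\delta(K)^{d^2}\ll\eps D^{(d-1)/2}(\log D)^{40d^2}\ll\eps^{1/2}D^{(d-1)/2}.
\]
This proves Theorem \ref{Thm:2} with $c=c_1/(2d)$.

Finally, let $K$ be totally real without a subfield of index two, and put $X=\lambda_{b+1}$. As in \cite{BV2}, subtract from each of $\omega_2,\dots,\omega_{b+1}$ the integer nearest to its image under one fixed embedding. Lemma \ref{lem:ratio}, applied to $1$ and these elements, gives $\delta(K)^d\ll X^{d-1}$. Lemma \ref{lem:dual} gives $\delta(K)^d\ll D^{1/2}/X$. Hence $\delta(K)^d\ll D^{(d-1)/2d}$, and here Theorem \ref{Thm:PNT} has not been used.

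\section{Proof of Theorem \ref{Thm:3}}
Let $G=\Gal(K/\IQ)$. We have $d\geq ep^{k-1}$ and $p^k-1\leq kp^{k-1}(p-1)\leq p^{k-1}(p-1)^k$. This shows that $\theta\geq1/(d-1)$.

Let $\mathcal R$ be the set of ramified primes $\ell\nmid d$. For $\ell\in\mathcal R$ the inertia group $I_\ell$ is cyclic, of odd order $e_\ell\leq e$, and each prime above $\ell$ divides $\fD$ to the power $e_\ell-1$. The primes dividing $d$ contribute $O(1)$ to $\log D$. Hence
\begin{equation}\label{eq:tame}
\log D=\sum_{\ell\in\mathcal R}(e_\ell-1)\frac d{e_\ell}\log\ell+O(1).
\end{equation}

We first choose generators of the character group that share much of their ramification. Embed $G$ in $(\IZ/e\IZ)^k$ and compose with a uniformly random automorphism of $(\IZ/e\IZ)^k$. The coordinates give characters $\chi_1,\dots,\chi_k$ of $G$ with trivial common kernel, and none is trivial since $k$ is minimal. An element of prime order $p'$ in $I_\ell$ is mapped to a uniformly random element of order $p'$. So all the $\chi_i$ are non-trivial on $I_\ell$ with probability at least
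\[
\frac{(p'-1)^k}{p'^k-1}\geq\frac{(p-1)^k}{p^k-1}.
\]
Let $S$ be the set of $\ell\in\mathcal R$ for which this happens. Taking expectations and using \eqref{eq:tame}, we can fix the $\chi_i$ so that
\begin{equation}\label{eq:S}
\sum_{\ell\in S}\frac d{e_\ell}\log\ell\geq\theta\log D-O(1).
\end{equation}

Next we modify the square root of the inverse different, which is a self-dual lattice (cf.\ \cite{Erez}), at the primes of $S$. Let $\fa$ be the $G$-stable fractional ideal that agrees with $\fD^{-1}$ above $S$, with $\fD^{-1/2}$ above $\mathcal R\setminus S$, and with $\cO_K$ elsewhere. Put $R=\prod_{\ell\in S}\ell$. By \eqref{eq:tame} and \eqref{eq:S},
\begin{equation}\label{eq:Na}
N(\fa)^{-1}\asymp D^{1/2}R^{d/2}\prod_{\ell\in S}\ell^{-d/(2e_\ell)}\ll D^{(1-\theta)/2}R^{d/2}.
\end{equation}

Fix $i$, let $V\subset K$ be the irreducible $\IQ[G]$-submodule belonging to $\chi_i$, and put $n=\dim V$. As $K$ is totally real, the trace form is positive definite. The orthogonal projection on $V$ is given by an idempotent in $d^{-1}\IZ[G]$. So, locally at a prime $\ell\nmid d$, a $G$-stable ideal $\fb$ has $\fb\cap V$ as an orthogonal summand, and the dual of $\fb\cap V$ in $V$ is $\fb^{-1}\fD^{-1}\cap V$. We compute the discriminant of the lattice $\fa\cap V$ locally at each prime $\ell$.
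\begin{itemize}
\item If $\ell\nmid d$ and $\ell\notin S$, then $\fa$ is self-dual, so the discriminant is a unit.
\item If $\ell\in S$, then every $x\in\cO_K\cap V$ satisfies $0=\sum_{\tau\in I_\ell}\tau x\equiv e_\ell x$ modulo each prime above $\ell$. The product of these primes is locally $\ell\fD^{-1}$, so $\cO_K\cap V=\ell(\fa\cap V)$. This is the dual of $\fa\cap V$, so the discriminant has valuation $-n$.
\item If $\ell\mid d$, then the dual of $\fa\cap V=\cO_K\cap V$ is the projection of $\fD^{-1}$. It lies in $d^{-1}\fD^{-1}\cap V$, so the valuation is $O(1)$.
\end{itemize}
Thus $\fa\cap V$ has determinant $O(R^{-n/2})$. By Minkowski's first theorem it contains some $x_i\neq0$ with $\|x_i\|\ll R^{-1/2}$.

All conjugates of $x_1,\dots,x_k$ lie in $\fa$ and satisfy the same bound. Suppose that $\tau\in G$ fixes all their ratios. Then $\zeta=\tau x_1/x_1$ is fixed by $\tau$, and $\tau x_i=\zeta x_i$ for all $i$. From $\tau^d=1$ we get $\zeta^d=1$. Since $\zeta$ is real and $d$ is odd, $\zeta=1$. So $\tau$ fixes each $x_i$, whence $\chi_i(\tau)=1$ for all $i$, and $\tau=1$. Therefore the ratios generate $K$. Lemma \ref{lem:ratio} and \eqref{eq:Na} now give
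\[
\delta(K)^d\ll N(\fa)^{-1}R^{-d/2}\ll D^{(1-\theta)/2},
\]
and Theorem \ref{Thm:3} is proved.

\end{document}
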